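\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{convention}{Convention}
\newtheorem{claim}{Claim}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\defw}[1]{\textbf{\textit{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\slk}{\operatorname{sl}}

\title{The Invariance of Plamenevskaya's Class under a Change of Destabilization and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Plamenevskaya's class is an invariant of transverse links that takes values in Khovanov homology. It is not known whether it distinguishes any two transverse links with the same classical invariants. We prove that all negative destabilizations of a braid with non-split closure have the same Plamenevskaya class. The result holds over the integers, and also for the filtered refinements of Lipshitz, Ng, and Sarkar, whose theorem on negative flypes is a special case. The proof assigns a class in Bar-Natan homology to each arc that a braid moves to the left, and compares these classes by means of the Dehornoy order. We then show that the Plamenevskaya classes of two braids with a common double negative stabilization agree up to 2-torsion.

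\section{Introduction}

A transverse knot in the standard contact 3-sphere has two classical invariants, its smooth knot type and its self-linking number. Examples of Birman and Menasco \cite{BM2006} and of Etnyre and Honda \cite{EH2005} show that these do not determine the transverse knot. An invariant that separates some pair of transverse knots with equal classical invariants is called effective. The first candidate was Plamenevskaya's class $\psi$ in Khovanov homology \cite{Pl2006}. Its later counterpart in knot Floer homology was soon shown to be effective \cite{NOT2008}, but the question for $\psi$ is still open; see \cite[Section 5.2]{Zh2025}.\footnote{A negative answer, based on \cite{DP2013}, was announced in the seminar abstract \cite{Sem}. We know of no written proof.}

The strongest evidence that $\psi$ is not effective is due to Lipshitz, Ng, and Sarkar \cite{LNS2015}. They lifted $\psi$ to two classes $\psi^\pm$ in the filtered Bar-Natan complex, whose graded versions were later studied by Collari \cite{Co2017}. They proved that $\psi$ and $\psi^\pm$ are unchanged by a negative flype, which is one particular way of stabilizing a braid negatively and then destabilizing it. They also proved that, when 2 is invertible, $\psi$ agrees for transverse knots that become isotopic after one stabilization, and they left the corresponding statement for $\psi^\pm$ open.

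The main result of this paper is \textbf{Theorem \ref{thm:main}}: if two braids with non-split closure have a common negative stabilization, then an isotopy between their closures identifies their classes $\psi$ and $\psi^\pm$ over $\ZZ$, up to sign. Nothing is assumed about the relative position of the two destabilizations. From this we deduce \textbf{Theorem \ref{thm:markov}}, which concerns longer sequences of Markov moves, and \textbf{Corollary \ref{cor:two}}, which says that $2\psi$ agrees for braids with a common double negative stabilization.

A theorem of Dynnikov and Prasolov \cite{DP2013} shows how these results bear on the general problem. It implies that two transverse knots with the same classical invariants have representatives in a single braid group $B_n$ that are joined by conjugations, negative stabilizations, and negative destabilizations. By our results, if $\psi$ or $\psi^\pm$ distinguishes the two knots, then every such sequence reaches $B_{n+2}$. If $\psi$ distinguishes them over a ring in which 2 is invertible, then every such sequence reaches $B_{n+3}$.

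We do not decide whether $\psi$ is effective. We also answer the question of Lipshitz, Ng, and Sarkar only in its braid form, in which the two stabilizations are conjugate. We do not treat the case in which they are merely transversely isotopic.

Our argument builds on two earlier observations. Plamenevskaya \cite{Pl2006} showed that $\psi$ vanishes for a braid word in which some generator occurs only negatively. Baldwin and Grigsby \cite{BG2015} combined this with Dehornoy's order to show that $\psi$ vanishes whenever the braid moves some arc to the left. In Bar-Natan homology over $\ZZ[h]$, such an arc specifies a way of dividing the lift of $\psi$ by $h$, and our task is to show that different arcs give the same quotient. For a positive link this is automatic, because its homology in degree zero is torsion-free. We reduce to that case by attaching positive bands that are compatible with both arcs.

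The paper is organized as follows. In \textbf{Section 2} we collect the facts we need about braids and arcs. In \textbf{Section 3} we recall Bar-Natan homology and the transverse classes. In \textbf{Section 4} we construct the class of a left-veering arc. In \textbf{Section 5} we prove the main theorem. In \textbf{Section 6} we apply it to sequences of Markov moves.

\section{Braids and Arcs}

\subsection{Stabilization}

\begin{convention}
Braid words are drawn from bottom to top. Strands are oriented upward and numbered from left to right. The generator $\sigma_i$ is a positive crossing, so its overstrand moves to the right. We write $\Delta_m^2$ for the full twist in $B_m$. The self-linking number $\slk$ of a braid is its writhe minus its number of strands.
\end{convention}

We will often use that $\Delta_m^2$ is central, and that for each $g\in B_m$ the braid $g\Delta_m^{2M}$ is represented by a positive word once $M$ is large.

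\begin{definition}
A braid $\beta\in B_{n+1}$ is a \defw{negative stabilization} of $\alpha\in B_n$ if it is conjugate to $\sigma_n^{-1}\gamma\alpha\gamma^{-1}$ for some $\gamma\in B_n$. In that case $\alpha$ is a \defw{negative destabilization} of $\beta$. Positive stabilizations are defined in the same way using $\sigma_n$.
\end{definition}

\begin{remark}
Let $A,B\in B_{n-1}$, $s=\sigma_{n-1}$, and $t=\sigma_n$. A negative flype replaces $As^kBs^{-1}$ by $As^{-1}Bs^k$. These braids have a common negative stabilization \cite[Section 2.1]{LNS2015}. Indeed, writing $\sim$ for conjugacy,
\[
As^{k+1}t^{-1}s^{-1}Bs^{-1}=t^{-1}As^{-1}Bt^{k+1}s^{-1}\sim As^{-1}Bs^{-1}t^{-1}s^{k+1}.
\]
\end{remark}

\subsection{The Order on Arcs}

Let $D$ be a disk with $m$ punctures on its horizontal diameter and a basepoint $*$ at the bottom of its boundary.

\begin{definition}
An \defw{arc} is an isotopy class of simple paths from $*$ to a puncture that avoid the other punctures. For distinct arcs $y$ and $z$ in minimal position, we write $y<z$ if $y$ leaves $*$ to the left of $z$.
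\end{definition}

This is a total order. Let $c_i$ be the straight arc to the $i$th puncture. The group $B_m$ acts on the left as the mapping class group of $D$, with $\sigma_i$ acting as the counterclockwise half twist, so that $\sigma_ic_i=c_{i+1}$. The action on arcs is transitive and preserves the order. The stabilizer of $c_m$ is $B_{m-1}$. Every conjugate of a generator is the \defw{half twist} along a simple path between two punctures, and it determines that path up to isotopy.

\begin{definition}
A word is \defw{$\sigma_{m-1}$-nonpositive} if it does not contain the letter $\sigma_{m-1}$. It is \defw{$\sigma_{m-1}$-negative} if, in addition, it contains $\sigma_{m-1}^{-1}$. An arc $r$ is \defw{left-veering} for a braid $\beta$ if $\beta r<r$.
\end{definition}

We will use the following standard facts. The first is Dehornoy's theorem \cite{De1994} in the geometric form of \cite{FGRRW1999}.

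\begin{enumerate}
\item[(D1)] A braid $g\in B_m$ satisfies $gc_m<c_m$ if and only if it is represented by a $\sigma_{m-1}$-negative word.
\item[(D2)] For any arcs $y$ and $z$ and all large $N$, we have $\Delta_m^{-2N}z\leq y\leq\Delta_m^{2N}z$.
\end{enumerate}

\subsection{Cut Systems}

\begin{definition}
A \defw{cut system} consists of disjoint simple paths, called cuts, one from each puncture to $\partial D\setminus\{*\}$. Their endpoints may slide along $\partial D\setminus\{*\}$. The cuts, and with them the punctures, are numbered clockwise from $*$.
\end{definition}

The standard cut system $u_1,\dots,u_m$ consists of the vertical segments above the punctures. It satisfies $\sigma_iu_{i+1}=u_i$. Every cut system is the image of the standard one under a braid. Hence every cut system has its own standard arcs, which meet the cuts only at their endpoints, and its own Artin generators, which are simultaneously conjugate to the $\sigma_i$.

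Given a cut system and an arc $y$ in minimal position with it, let $\varphi(y)$ be the number of the first cut that $y$ meets. Ending at a puncture counts as meeting its cut. Let $\gamma_p$ be a path from $*$ to the boundary between cuts $p$ and $p+1$ that misses all the cuts. Then $\varphi(y)\leq p$ exactly when $y$ starts to the left of $\gamma_p$. In particular,
\begin{equation}\label{eq:phi}
\varphi(y)<\varphi(z)\quad\Longrightarrow\quad y<z.
\end{equation}

\begin{lemma}\label{lem:twist}
Fix a cut system and let $a$ be its $p$th standard arc. Let $T_L$ and $T_R$ be the full twists, in its Artin generators, on the punctures $1,\dots,p$ and $p,\dots,m$. For each arc $y$ and all large $N$, the following hold.
\begin{enumerate}
\item[a.] If $\varphi(y)\leq p$, then $y\leq T_L^Na$ and $\varphi(T_L^Na)\leq p$.
\item[b.] If $\varphi(y)\geq p$, then $T_R^{-N}a\leq y$ and $\varphi(T_R^{-N}a)\geq p$.
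\end{enumerate}
\end{lemma}

\begin{proof}
Let $D^-$ be the part of $D$ to the left of $\gamma_p$. We first find an arc $y'\geq y$ in $D^-$. If $y$ lies in $D^-$, take $y'=y$. Otherwise, follow $y$ to its first intersection with $\gamma_p$. This segment and a part of $\gamma_p$ bound a disk in $D^-$ on the right of $y$. By minimal position the disk contains a puncture, and we let $y'$ be an arc inside the disk.

Now (D2), applied in $D^-$, gives $y'\leq T_L^Na$ for large $N$. The arc $T_L^Na$ lies in $D^-$, which proves part a. Part b is its mirror image.
\end{proof}

\subsection{A Family of Positive Links}

A link is \defw{positive} if it has a diagram without negative crossings. The next lemma uses a rerouting of the kind employed by Murasugi and Przytycki \cite{MP1993}.

\begin{lemma}\label{lem:positive}
Let $1\leq p\leq n$ and $\eta=\sigma_{n-1}\cdots\sigma_p\in B_n$. Let $U$, $V$, and $W$ be positive words on the strands $1,\dots,p$, on the strands $p,\dots,n$, and on the strands $1,\dots,n-1$, respectively. Then the closure of $U\eta^{-1}W\eta V$ is a positive link.
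\end{lemma}

\begin{proof}
Draw the closure of the conjugate word $VU\eta^{-1}W\eta$. Consider the strand that leaves the top of the box $U$ in position $p$. It moves right through $\eta^{-1}$, passes beside $W$, moves left through $\eta$, and follows the closure to the bottom of the box $V$ in position $p$. It is the understrand at all of its crossings, and these are the only crossings outside the three boxes. We may therefore replace it by any simple underpass with the same endpoints.

Choose the underpass that descends along the right side of $U$, crosses the segment in position $p$ between $V$ and $U$, descends along the left side of $V$, and enters $V$ from below. It has one crossing. There the overstrand points up and the understrand points left, so the crossing is positive.
\end{proof}

\section{Bar-Natan Homology and the Transverse Classes}

\subsection{The Complex}

Let $\mathcal{A}=\ZZ[h][X]/(X^2-hX)$, with comultiplication
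\[
1\mapsto 1\otimes X+X\otimes1-h\,1\otimes1,\qquad X\mapsto X\otimes X.
\]
The element $Y=h-X$ satisfies $XY=0$, and its coproduct is $-Y\otimes Y$.

For a braid word $w$, let $C(w)$ be the complex obtained by applying $\mathcal{A}$ to the cube of resolutions of the closure of $w$, and let $\HH(w)$ be its homology. Setting $h=0$ gives the Khovanov complex. The oriented resolution uses the 0-resolution of each positive crossing and the 1-resolution of each negative crossing. It lies in homological degree zero and has one circle for each strand.

\begin{definition}
The class $\lambda(w)\in\HH^0(w)$ is represented by the oriented resolution with the odd-numbered circles labeled $X$ and the even-numbered circles labeled $Y$. Its reduction modulo $h$ is, up to sign, \defw{Plamenevskaya's class} $\psi(w)$.
\end{definition}

This labeling is a cycle because every edge leaving the oriented resolution multiplies $X$ by $Y$. Setting $h=1$ identifies the part of $C(w)$ in quantum degree $\slk(w)$ with the corresponding filtration level of the filtered Bar-Natan complex. This takes $\lambda(w)$, up to sign, to one of the classes $\psi^\pm$ of \cite{LNS2015}. The other is obtained by exchanging $X$ and $Y$, and all of our arguments apply to it as well.

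The following observation goes back to Rasmussen's computation for positive knots \cite{Ra2010}.

\begin{lemma}\label{lem:free}
If the closure of $w$ is a positive link, then multiplication by $h$ is injective on $\HH^0(w)$.
\end{lemma}

\begin{proof}
The complex of a positive diagram vanishes in negative degrees. Its homology in degree zero is therefore a submodule of a free $\ZZ[h]$-module.
\end{proof}

\subsection{Cobordism Maps}

\begin{convention}
The symbol $\doteq$ denotes equality up to an overall sign.
\end{convention}

A link cobordism in $\RR^3\times[0,1]$ induces a $\ZZ[h]$-linear chain map. Up to sign and homotopy, this map depends only on the isotopy class of the cobordism relative to its boundary (\cite{Bn2005}, extending \cite{Ja2004}). We need three kinds of cobordisms.

\begin{itemize}
\item Two words for the same braid are related by a braid isotopy. It is unique up to homotopy, since configuration spaces of the disk are aspherical. Thus $\HH(\beta)$ is defined for a braid $\beta$, canonically up to sign.

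\item In the same way, each $g\in B_m$ gives an isomorphism $\kappa_g\colon\HH(\beta)\to\HH(g\beta g^{-1})$, and $\kappa_g\kappa_{g'}\doteq\kappa_{gg'}$. For words $w_1$ and $w_2$, the map $\kappa_{w_1}\colon\HH(w_2w_1)\to\HH(w_1w_2)$ is induced by the planar isotopy between the two closed diagrams.

\item Inserting a negative letter into a word gives the inclusion of a subcomplex, and deleting a positive letter gives the projection to a quotient complex. Up to sign, these are the maps induced by the corresponding bands. For a half twist $t=\gamma\sigma_i\gamma^{-1}$, inserting $\sigma_i^{-1}$ between $\gamma$ and $\gamma^{-1}$ in $(\beta t)\gamma\gamma^{-1}$ gives a map
\[
\iota_t\colon\HH(\beta t)\to\HH(\beta).
\]
The band runs along the path of $t$. Hence $\iota_t$ does not depend on $\gamma$ or $i$, up to sign, and $\kappa_g\iota_t\doteq\iota_{gtg^{-1}}\kappa_g$.
\end{itemize}

The maps induced by braid isotopies, conjugations, and positive stabilizations preserve $\lambda$ up to sign (\cite[Section 4]{LNS2015}, \cite{Co2017}).

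\section{The Class of a Left-Veering Arc}

\begin{convention}
In this section and the next, $D$ has $n+1$ punctures. We write $\sigma=\sigma_n$, $c=c_{n+1}$, and $\Delta^2=\Delta_{n+1}^2$.
\end{convention}

\subsection{Negative Words}

\begin{definition}
For a $\sigma$-negative word $w$, the class $\tau(w)\in\HH^0(w)$ is represented by the oriented resolution with the first $n$ circles labeled as in $\lambda(w)$ and the last circle labeled $1$.
\end{definition}

This is a cycle because no positive crossing touches the last circle. It is preserved, up to sign, by cyclic permutations, by insertions of negative letters, and by deletions of positive letters.

For $\alpha\in B_n$, the Reidemeister I equivalence $R\colon C(\alpha)\to C(\sigma^{-1}\alpha)$ is given by $z\mapsto z\otimes1$ in the oriented resolution of the new crossing. Therefore
\begin{equation}\label{eq:R}
R\,\lambda(\alpha)\doteq\tau(\sigma^{-1}\alpha).
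\end{equation}

The next lemma is Plamenevskaya's vanishing argument \cite{Pl2006}, carried out over $\ZZ[h]$.

\begin{lemma}\label{lem:divide}
For every $\sigma$-negative word $w$, we have $h\,\tau(w)=\lambda(w)$.
\end{lemma}

\begin{proof}
Since $h=X+Y$, the cycle $h\,\tau(w)$ is the sum of $\lambda(w)$ and the labeling in which the last two circles carry the same label. To see that the latter is a boundary, change one crossing $\sigma^{-1}$ to its 0-resolution. This merges the last two circles. Give the merged circle their common label. The differential of this chain has one component that splits the merged circle, and it gives the required labeling up to sign. Every other component multiplies $X$ by $Y$.
\end{proof}

\begin{lemma}\label{lem:word}
If two $\sigma$-negative words $w$ and $w'$ represent the same braid $\beta$, then $\tau(w)\doteq\tau(w')$ in $\HH(\beta)$.
\end{lemma}

\begin{proof}
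We begin with a special case. Suppose that $w=ev f$ and $w'=ev'f$, where $v$ and $v'$ are $\sigma$-negative words for the same braid and $v$ contains $\sigma^{-1}$ exactly once. Delete every $\sigma^{-1}$ from $e$ and $f$ to obtain $e_0$ and $f_0$, and set
\[
W=e_0vf_0\Delta_n^{2M},\qquad W'=e_0v'f_0\Delta_n^{2M}.
\]
For large $M$, the braid $W$ is a negative stabilization of a positive braid, so its closure is a positive link. Lemma \ref{lem:divide} gives $h\,\tau(W)\doteq h\,\tau(W')$, and Lemma \ref{lem:free} then gives $\tau(W)\doteq\tau(W')$. Now delete the letters of $\Delta_n^{2M}$ and reinsert the missing letters $\sigma^{-1}$. These bands are disjoint from the isotopy between $v$ and $v'$, so $\tau(w)\doteq\tau(w')$.

For the general case, list all the arcs $gc$, where $g$ is a prefix of $w$ or of $w'$, in decreasing order:
\[
c=r_0>r_1>\dots>r_N=\beta c.
\]
Choose braids $g_i$ with $g_ic=r_i$, taking $g_0=1$ and $g_N=\beta$. By (D1), the braid $g_{i-1}^{-1}g_i$ is represented by a $\sigma$-negative word $z_i$. We will show that $\tau(w)\doteq\tau(z_1\cdots z_N)$. The same argument applies to $w'$.

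Write $w=w_1\cdots w_\ell$, where each $w_j$ contains $\sigma^{-1}$ exactly once. There are indices $0=i_0<\dots<i_\ell=N$ and words $\gamma_j$ in the generators of $B_n$, with $\gamma_0$ and $\gamma_\ell$ empty, such that $w_1\cdots w_j$ represents $g_{i_j}\gamma_j$. By the special case, we may insert $\gamma_j^{-1}\gamma_j$ after each $w_j$. The result is the product of the words $\gamma_{j-1}w_j\gamma_j^{-1}$. The $j$th of these contains $\sigma^{-1}$ once and represents the same braid as $z_{i_{j-1}+1}\cdots z_{i_j}$. The special case lets us make these replacements one at a time.
\end{proof}

\subsection{Arcs}

\begin{definition}
Let $r=gc$ be a left-veering arc for $\beta\in B_{n+1}$. The \defw{class of the arc} $r$ is
\[
\tau(\beta,r)=\kappa_g\,\tau(w)\in\HH^0(\beta),
\]
where $w$ is a $\sigma$-negative word for $g^{-1}\beta g$.
\end{definition}

The word $w$ exists by (D1). Up to sign, the class does not depend on $w$ by Lemma \ref{lem:word}. It does not depend on $g$ by the case $r'=r$ of the next lemma. From Lemma \ref{lem:divide} and the definition we have
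\begin{equation}\label{eq:basic}
h\,\tau(\beta,r)\doteq\lambda(\beta),\qquad
\tau(\beta,\Delta^{2j}r)\doteq\kappa_{\Delta^{2j}}\tau(\beta,r).
\end{equation}

\begin{lemma}\label{lem:interval}
If $r$ is left-veering for $\beta$ and $\beta r\leq r'\leq r$, then $r'$ is left-veering and $\tau(\beta,r')\doteq\tau(\beta,r)$.
\end{lemma}

\begin{proof}
Let $r=gc$ and $r'=g'c$. By (D1), the braids $g^{-1}g'$ and $g'^{-1}\beta g$ are represented by $\sigma$-nonpositive words $w_1$ and $w_2$. At least one of them is $\sigma$-negative, because $\beta r<r$. Then $w_1w_2$ and $w_2w_1$ are $\sigma$-negative words for $g^{-1}\beta g$ and $g'^{-1}\beta g'$. They differ by a cyclic permutation, so
\[
\kappa_{g'}\tau(w_2w_1)\doteq\kappa_g\kappa_{w_1}\tau(w_2w_1)\doteq\kappa_g\tau(w_1w_2).\qedhere
\]
\end{proof}

\begin{definition}
The \defw{interval} of a left-veering arc $x$ is the set $I(x)$ of arcs $y$ with $\beta^{j+1}x\leq y\leq\beta^jx$ for some $j\in\ZZ$.
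\end{definition}

The set $I(x)$ is convex and invariant under $\beta$. By Lemma \ref{lem:interval}, all of its members are left-veering and have the same class up to sign.

\subsection{Bands}

\begin{definition}
A half twist is \defw{tame} for an arc $r$ if its path meets $r$ at most in the endpoint of $r$.
\end{definition}

\begin{lemma}\label{lem:band}
Suppose that $t$ is tame for $r$ and that $r$ is left-veering for $\beta t$. Then $r$ is left-veering for $\beta$, and $\iota_t\,\tau(\beta t,r)\doteq\tau(\beta,r)$.
\end{lemma}

\begin{proof}
After conjugating we may assume that $r=c$. Tameness then means that $t=\gamma\sigma_i\gamma^{-1}$ with $\gamma\in B_n$ and $i\leq n$. If $w$ is a $\sigma$-negative word for $\beta t$, then so is $w\gamma\gamma^{-1}$, and $w\gamma\sigma_i^{-1}\gamma^{-1}$ is a $\sigma$-negative word for $\beta$. The map $\iota_t$ inserts the negative letter, so it preserves $\tau$.
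\end{proof}

\section{Invariance under a Change of Destabilization}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\alpha,\alpha'\in B_n$ have a common negative stabilization, and suppose that their closure is not a split link. Then there is an isotopy from the closure of $\alpha$ to the closure of $\alpha'$ whose induced map sends $\lambda(\alpha)$ to $\pm\lambda(\alpha')$. Consequently, it identifies the classes $\psi$ and $\psi^\pm$ of the two braids up to sign, over every coefficient ring.
\end{theorem}

The theorem will follow from a statement about all left-veering arcs, whether or not they come from destabilizations.

\begin{proposition}\label{prop:arcs}
Let $\alpha\in B_n$ have non-split closure, and let $\beta=\sigma^{-1}\alpha$. For every left-veering arc $x$ of $\beta$, there is an integer $j$ with $\tau(\beta,x)\doteq\kappa_{\Delta^{2j}}\tau(\beta,c)$.
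\end{proposition}

For the rest of this section, $\alpha$, $\beta$, and $x$ are as in the proposition. Note that $\beta c=c_n$. Let $D_n$ be the disk with $n$ punctures obtained from $D$ by removing a thin neighborhood of the cut $u_{n+1}$. Its mapping class group is $B_n$.

We first move $x$ within its interval until it is disjoint from $c$. We then construct a braid that lies above $\beta$, has positive closure, and still moves both arcs to the left.

\subsection{Finding a Disjoint Arc}

\begin{lemma}\label{lem:disjoint}
For some integer $j$, the interval $I(\Delta^{2j}x)$ contains either $c$ or an arc in $D_n$.
\end{lemma}

\begin{proof}
We use Nielsen's description of the order; see \cite{SW2000}. Collapse $\partial D$ to a puncture $\infty$, and give the resulting punctured sphere a complete hyperbolic metric of finite area. Take the upper half-plane as its universal cover, with a lift of the new puncture at $\infty$. Arcs correspond to vertical geodesics, and so to points of $\RR$, with the usual order. Braids act on $\RR$ by increasing homeomorphisms that normalize the deck group, and $\Delta^2$ acts as the deck translation fixing $\infty$. We represent all curves by geodesics.

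Let $v$ be the simple loop based at $\infty$ that bounds a neighborhood of $c$. It divides the surface into a once-punctured monogon containing $c$ and a monogon $P$ with $n$ punctures. Up to powers of $\Delta^2$, the arcs disjoint from $v$ are $c$ and the arcs in $D_n$. Since $c$ and $\beta c=c_n$ are disjoint and end at different punctures, the loops $v$ and $\beta v$ are disjoint.

Write $I=I(x)$, and suppose that every arc of $I$ crosses $v$. We will show that the closure of $\beta$ is split. Let $\mathcal{L}$ be the set of lifts of $v$ that are semicircles with all of $I$ beneath them. This set is finite, because $x$ crosses $v$ finitely many times.

\begin{claim}
The set $\mathcal{L}$ is not empty.
\end{claim}

A simple geodesic that starts at $\infty$ inside the once-punctured monogon cannot cross $v$, since its initial segment would form a bigon with $v$. So every arc of $I$ starts in $P$. The lifts of $P$ at $\infty$ alternate with the arcs $\Delta^{2j}c$, none of which belongs to $I$. By convexity, all arcs of $I$ start in the same lift of $P$.

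Suppose that two arcs $y<z$ of $I$ leave this lift through different lifts of $v$. Let $\gamma$ be the part of $y$ before its first intersection with $v$, and follow $z$ until it first meets $\gamma\cup v$. These two segments, together with a piece of $v$ if necessary, cut off a disk in $P$ whose corner at $\infty$ is the sector between $y$ and $z$. This disk contains a puncture. Otherwise $y$ and $z$ would either form a bigon or leave through the same lift of $v$. An arc inside the disk lies between $y$ and $z$ and misses $v$, contrary to our assumption. So all arcs of $I$ leave through one lift of $v$, which proves the claim.

Since $\beta I=I$, the set $\beta\mathcal{L}$ consists of the lifts of $\beta v$ with all of $I$ beneath them. For $y\in I$, let $y_0$ be the initial segment of $y$ that ends just after its last crossing with $\mathcal{L}\cup\beta\mathcal{L}$. The lifts of $v$ and $\beta v$ are pairwise disjoint. So any of them that crosses the vertical lift of $y_0$ encloses the lowest member of $\mathcal{L}\cup\beta\mathcal{L}$, and hence belongs to this set. In the surface, the points of $y_0\cap v$ and of $y_0\cap\beta v$ therefore correspond bijectively to $\mathcal{L}$ and to $\beta\mathcal{L}$.

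Orient $v$, and give $\beta v$ the image orientation. The order of these points along $v$ and along $\beta v$ defines orders $\prec_y$ on $\mathcal{L}$ and on $\beta\mathcal{L}$.

\begin{claim}\label{claim:order}
There is an arc $y\in I$ for which $\beta\colon\mathcal{L}\to\beta\mathcal{L}$ preserves $\prec_y$.
\end{claim}

Consider two distinct members $\tilde v$ and $g\tilde v$ of one of the two sets, where $g$ is a deck transformation. They are nested, so $g$ is not a translation and $g^{-1}(\infty)\in\RR$. Their order is the order in which $\tilde v$ meets the vertical geodesic $y$ and its translate $g^{-1}y$. These geodesics are disjoint because $y$ is simple. So the order depends only on whether $y$ lies to the left or to the right of the point $g^{-1}(\infty)$.

This description has two consequences. First, $\beta$ carries $\prec_y$ on $\mathcal{L}$ to $\prec_{\beta y}$ on $\beta\mathcal{L}$. Second, the orders are eventually constant along the monotone sequence $\beta^ix$. Taking $y=\beta^ix$ with $i$ large proves the claim.

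Fix such a $y$. Let $\tilde v$ be the first member of $\mathcal{L}$, and let $\xi\in\RR$ be its initial endpoint. By Claim \ref{claim:order}, the first member of $\beta\mathcal{L}$ is $\beta\tilde v$. Let $\mu$ be the simple loop that follows $v$ to its first point on $y_0$ and then returns to $\infty$ along $y_0$. Define $\mu'$ in the same way using $\beta v$. These loops lift to paths from $\xi$ and from $\beta\xi$ to $\infty$. Hence $\mu$ is essential and $\mu'$ is isotopic to $\beta\mu$. In particular, they have the same number of punctures on their left.

We can make $\mu$ and $\mu'$ disjoint by pushing their final parts off $y_0$, keeping the longer of the two closer to $y_0$. They then arrive at $\infty$ side by side and in the same direction. The region between them is therefore on the left of one and on the right of the other, so it contains no puncture. It is a strip, and lifting it shows that $\beta\xi=\xi$.

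Thus $\beta$ preserves the isotopy class of $\mu$. Viewing $\mu$ as a properly embedded path in $D$, we have $\beta=\Delta^{2k}\beta_0$, where $\beta_0$ fixes $\mu$ pointwise. Both $\beta$ and $\beta_0$ fix $\xi$, so $k=0$. There are punctures on both sides of $\mu$, so the closure of $\beta$ is split. This contradicts the hypothesis on $\alpha$.
\end{proof}

\subsection{Finding a Positive Link}

For an arc $r$ in $D_n$, the stabilizer of $r$ in $B_n$ is a conjugate of $B_{n-1}$. Let $Z_r$ denote its full twist.

\begin{lemma}\label{lem:upper}
Let $r_0$ be an arc in $D_n$ that is left-veering for $\beta$. There are an arc $r\in I(r_0)$ in $D_n$ and a braid $\Pi\in B_n$ such that
\begin{equation}\label{eq:sandwich}
\alpha r\leq\Pi r<\sigma r
\end{equation}
and such that the closure of $\Pi Z_r^M$ is a positive link for all large $M$.
\end{lemma}

\begin{proof}
The hypothesis says that $\alpha r_0<\sigma r_0$. Put $r_0$ in minimal position with the cut $u_n$. There are two cases.

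\paragraph{The Arc $r_0$ Misses $u_n$.}
Take $r=r_0$. It misses both $u_n$ and $u_{n+1}$, so $\sigma r=r$ and $\alpha r<r$. Choose Artin generators $s_1,\dots,s_{n-1}$ of $B_n$ for which $r$ is the last standard arc. By (D1), we can write $\alpha=\gamma s_{n-1}^{-1}w$, where $\gamma$ fixes $r$ and $w$ is $s_{n-1}$-nonpositive. Set $\Pi=\gamma s_{n-1}^{-1}$. Then
\[
\alpha r=\Pi wr\leq\Pi r<r=\sigma r.
\]
The braid $\Pi Z_r^M$ is a negative stabilization of the $(n-1)$-braid $Z_r^M\gamma$, which is positive for large $M$.

\paragraph{The Arc $r_0$ Meets $u_n$.}
Follow $r_0$ to its first point on $u_n$. This segment, together with $u_n$ and $u_{n+1}$, cuts $D$ into two disks. Join each remaining puncture, within its disk, to a point of $\partial D$ that does not lie between the ends of $u_n$ and $u_{n+1}$. We obtain a cut system in which $u_n$ and $u_{n+1}$ have consecutive numbers $p$ and $p+1$, and in which $\sigma$ is the $p$th Artin generator. From now on $\varphi$ refers to this cut system. Since $r_0$ meets $u_n$ minimally, $\varphi(r_0)=p$.

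Let $y$ be any arc in $D_n$ with $\varphi(y)=p$. The half twist $\sigma$ is supported in a neighborhood of its path and of cuts $p$ and $p+1$, so it preserves the set of arcs with $\varphi\in\{p,p+1\}$. The arc $y$ misses $u_{n+1}$, so $\sigma y$ misses $\sigma u_{n+1}=u_n$. Hence $\varphi(\sigma y)=p+1$, and \eqref{eq:phi} gives
\begin{equation}\label{eq:jump}
z<\sigma y\quad\text{for every arc $z$ with }\varphi(z)\leq p.
\end{equation}
Since $\alpha r_0<\sigma r_0$, we also have $\varphi(\alpha r_0)\leq p+1$. The arc $\alpha r_0$ lies in $D_n$ and so misses cut $p+1$. Therefore $\varphi(\alpha r_0)\leq p$.

Now discard $u_{n+1}$ to obtain a cut system of $D_n$, with Artin generators $s_1,\dots,s_{n-1}$. Let $a$, $T_L$, and $T_R$ be as in Lemma \ref{lem:twist} for this cut system and the index $p$. Choose $N>0$ so large that
\[
T_R^{-N}a\leq r_0\qquad\text{and}\qquad\alpha r_0\leq T_L^Na.
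\]
Set $r=T_R^{-N}a$ and $\Pi=T_L^NT_R^N$. We have $p\leq\varphi(r)\leq\varphi(r_0)=p$, so \eqref{eq:jump} applies with $y=r$ and $z=T_L^Na$. This gives
\[
\alpha r\leq\alpha r_0\leq T_L^Na=\Pi r<\sigma r,
\]
which proves \eqref{eq:sandwich}. It also shows that $\beta r_0<r\leq r_0$, so that $r\in I(r_0)$.

Finally, the braid $\eta=s_{n-1}\cdots s_p$ carries $a$ to the last standard arc of $D_n$. If $W$ is the $M$th power of the full twist on the first $n-1$ strands in the generators $s_i$, then
\[
\Pi Z_r^M=T_L^NZ_a^MT_R^N=T_L^N\,\eta^{-1}W\eta\,T_R^N.
\]
Its closure is a positive link by Lemma \ref{lem:positive}.
\end{proof}

\subsection{Comparing the Two Classes}

\begin{proof}[Proof of Proposition \ref{prop:arcs}]
By \eqref{eq:basic}, we may replace $x$ by $\Delta^{2j}x$. By Lemma \ref{lem:disjoint}, we may then assume that $I(x)$ contains $c$ or an arc $r_0$ in $D_n$. In the first case the result follows from Lemma \ref{lem:interval}. In the second case, take $r$ and $\Pi$ from Lemma \ref{lem:upper}. Lemma \ref{lem:interval} gives $\tau(\beta,x)\doteq\tau(\beta,r)$, so it remains to compare $r$ with $c$.

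Choose Artin generators $s_1,\dots,s_{n-1}$ of $B_n$ for which $r$ is the last standard arc. By \eqref{eq:sandwich}, we have $\Pi^{-1}\alpha r\leq r$. So by (D1), the inverse braid $\alpha^{-1}\Pi$ is represented by a word without the letter $s_{n-1}^{-1}$. We can rewrite this word as a product of half twists $\gamma s_{n-1}\gamma^{-1}$, where each $\gamma$ fixes $r$, followed by a braid $g$ that fixes $r$. For large $M$, the braid $gZ_r^M$ is a positive word in $s_1,\dots,s_{n-2}$. Thus
\[
\alpha^{-1}\Pi Z_r^M=t_1\cdots t_\ell,
\]
where each $t_i$ is a half twist in $B_n$ that is tame for $r$. Its path lies in $D_n$, so it is also tame for $c$.

Consider the braid
\[
\beta^+=\beta t_1\cdots t_\ell=\sigma^{-1}\Pi Z_r^M.
\]
Both arcs are left-veering for it, since $\beta^+c=c_n<c$ and, by \eqref{eq:sandwich}, $\beta^+r=\sigma^{-1}\Pi r<r$. By \eqref{eq:basic},
\[
h\,\tau(\beta^+,r)\doteq\lambda(\beta^+)\doteq h\,\tau(\beta^+,c).
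\]
The closure of $\beta^+$ is that of $\Pi Z_r^M$, which is a positive link for large $M$. Lemma \ref{lem:free} therefore gives $\tau(\beta^+,r)\doteq\tau(\beta^+,c)$. Now apply $\iota_{t_1}\circ\dots\circ\iota_{t_\ell}$ to both sides. Using Lemma \ref{lem:band} at each step, we obtain $\tau(\beta,r)\doteq\tau(\beta,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conjugation preserves $\lambda$ up to sign. So we may assume that $\sigma^{-1}\alpha'=g^{-1}\beta g$, where $\beta=\sigma^{-1}\alpha$ and $g\in B_{n+1}$. The arc $gc$ is left-veering for $\beta$. Let $R$ and $R'$ be the Reidemeister I maps for $\alpha$ and $\alpha'$. By \eqref{eq:R} and Proposition \ref{prop:arcs},
\[
\kappa_gR'\lambda(\alpha')\doteq\tau(\beta,gc)\doteq\kappa_{\Delta^{2j}}\tau(\beta,c)\doteq\kappa_{\Delta^{2j}}R\,\lambda(\alpha).
\]
The map $(R')^{-1}\kappa_g^{-1}\kappa_{\Delta^{2j}}R$ is induced by an isotopy and has the required property. It comes from a graded $\ZZ[h]$-linear homotopy equivalence, so we may set $h=0$ or $h=1$ and change coefficients. The integer $j$ was found in Lemma \ref{lem:disjoint} without reference to the labels, so the same isotopy works for both $\psi^+$ and $\psi^-$.
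\end{proof}

\section{Sequences of Markov Moves}

\subsection{The General Statement}

Equation \eqref{eq:R} and Lemma \ref{lem:divide} recover the known fact that a negative stabilization multiplies $\lambda$ by $h$. So if two braids with self-linking number $s$ are joined by Markov moves along which $\slk\geq s-2k$, then their classes $\lambda$ agree after multiplication by $h^k$. Theorem \ref{thm:main} saves one power of $h$.

\begin{theorem}\label{thm:markov}
Let $\alpha$ and $\alpha'$ be braids with non-split closure and self-linking number $s$, and let $k\geq1$. Suppose that they are joined by a sequence of Markov moves along which $\slk\geq s-2k$, and in which no positive stabilization or destabilization is applied to a braid with $\slk=s-2k$. Then there is an isotopy between their closures whose induced map $\Phi$ satisfies
\[
h^{k-1}\Phi\lambda(\alpha)\doteq h^{k-1}\lambda(\alpha').
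\]
\end{theorem}

\begin{proof}
To each braid $\gamma$ in the sequence with $\slk(\gamma)=s-2k+2i$ and $i\geq1$, assign the class $h^{i-1}\lambda(\gamma)$. Every Markov move between two such braids preserves this class up to sign. Each maximal part of the sequence with $\slk=s-2k$ is entered by a negative stabilization, consists of conjugations, and is left by a negative destabilization. The braids just before and just after it have $i=1$, and Theorem \ref{thm:main} provides an isotopy that identifies their classes. Composing these isotopies gives $\Phi$.
\end{proof}

The hypothesis holds whenever two $n$-braids are joined by conjugations, negative stabilizations, and negative destabilizations through braids with at most $n+k$ strands.

\subsection{Double Stabilizations}

Lipshitz, Ng, and Sarkar observed that one stabilization does not lose the class $\psi$ when 2 is invertible \cite{LNS2015}. We combine this with Theorem \ref{thm:markov}, using an integral version of Shumakovitch's operator \cite{Sh2014}.

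\begin{corollary}\label{cor:two}
If the hypotheses of Theorem \ref{thm:markov} hold with $k=2$, then $2\,\Phi\psi(\alpha)\doteq2\,\psi(\alpha')$ in integral Khovanov homology. In particular, over a ring in which 2 is invertible, $\psi$ does not distinguish braids with non-split closure that have a common double negative stabilization.
\end{corollary}

\begin{proof}
In the basis of labelings by $1$ and $X$, write the differential of $C(\alpha')$ as $d_0+hd_1$, where $d_0$ is the Khovanov differential. Let $\nu$ send a labeling to the sum of the labelings obtained by changing one $X$ to $1$. Checking on a merge and on a split shows that
\[
d_0\nu-\nu d_0=2d_1.
\]
By Theorem \ref{thm:markov}, for a suitable sign the class $\Phi\lambda(\alpha)\pm\lambda(\alpha')$ is represented by a cycle $z$ with $hz=(d_0+hd_1)y$ for some chain $y$. Expand $z=z_0+hz_1+\cdots$ and $y=y_0+hy_1+\cdots$. Comparing coefficients gives $d_0y_0=0$ and $z_0=d_1y_0+d_0y_1$. Therefore
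\[
2z_0=d_0(\nu y_0+2y_1).
\]
Since $z_0$ represents $\Phi\psi(\alpha)\pm\psi(\alpha')$ up to sign, the result follows.
\end{proof}

\subsection{A Vanishing Criterion}

Theorem \ref{thm:main} also extends the vanishing criterion of \cite{BG2015} from a braid to all the braids that share a negative stabilization with it.

\begin{corollary}
Let $\alpha$ be a braid with non-split closure. Suppose that some negative stabilization of $\alpha$ has a negative destabilization $\alpha'$ with a left-veering arc. Then $\psi(\alpha)=0$. In particular, if $\psi(\alpha)\neq0$, then no negative stabilization of $\alpha$ can be negatively destabilized twice in succession.
\end{corollary}

\begin{proof}
By \eqref{eq:basic}, the class $\lambda(\alpha')$ is divisible by $h$. By Theorem \ref{thm:main}, so is $\lambda(\alpha)$, and hence $\psi(\alpha)=0$. The last statement follows because every negative stabilization has a left-veering arc.
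\end{proof}

\end{document}
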